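\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\gep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}

\title[A short construction of critical GMC for singular measures]{A short construction of critical Gaussian Multiplicative Chaos for singular measures}
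\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a $\log$-correlated Gaussian field on $\bbR^d$. Lacoin has constructed the critical Gaussian Multiplicative Chaos $e^{\sqrt{2d}X}\dd\mu$ for every measure $\mu$ with locally finite energy for the kernel $|x-y|^{-d}e^{-\rho(\log\frac1{|x-y|})}$, where $\rho$ is increasing and $\int_1^\infty\rho(u)u^{-3/2}\dd u<\infty$. We give a short proof of this theorem under the same assumptions. The convergence of the usual approximations, the nontriviality of their common limit and the absence of atoms are all deduced from one $L^1$ estimate, which compares the chaos at scale $e^{-t}$ with the derivative martingale at a time $s\in[t^{1/4},t^{1/2}]$. This estimate rests on the Cameron--Martin formula, the law of the minimum of Brownian motion and a Gaussian tail bound.
\end{abstract}

\maketitle

\section{Introduction}

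Let $X$ be a centered Gaussian field on $\bbR^d$, $d\ge1$, whose covariance $K(x,y)$ differs from $\log\frac1{|x-y|}$ by a continuous function, and let $\mu$ be a locally finite Borel measure. The \textit{Gaussian Multiplicative Chaos} (GMC) of Kahane \cite{Kah85} gives a meaning to the expression $e^{\gamma X(x)}\mu(\dd x)$. As $X$ is only a distribution, one exponentiates a regularized field, normalizes, and then removes the regularization. The regularized field is usually a convolution $X_\gep$ of $X$, or a martingale $X_t$ obtained by discarding the scales smaller than $e^{-t}$.

When $\mu$ is the Lebesgue measure and $\gamma<\sqrt{2d}$, it is enough to normalize by the expectation, and Berestycki \cite{Ber} has given an elementary proof of convergence. At the critical value $\gamma=\sqrt{2d}$ this normalization produces the zero measure. A nontrivial limit was obtained
\begin{itemize}
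\item[(i)] in \cite{DRSVa}, using the derivative martingale;
\item[(ii)] in \cite{DRSVb}, by multiplying the normalized exponential of $X_t$ by $\sqrt t$;
\item[(iii)] in \cite{JS}, by multiplying that of $X_\gep$ by $\sqrt{\log(1/\gep)}$.
\end{itemize}
These works are surveyed in \cite{PowRev}, and shorter proofs were found by Lacoin \cite{Lac1}.

In \cite{Lac2}, Lacoin extended the three results to a class of singular measures. His assumption is that there is a nondecreasing function $\rho:\bbR_+\to\bbR_+$ with
\begin{equation}\label{test}
\int_1^\infty\rho(u)u^{-3/2}\dd u<\infty
\end{equation}
such that for every compact set $\Lambda$
\begin{equation}\label{energy}
\int_{\Lambda^2}\frac{\ind_{\{|x-y|\le1\}}\,\mu(\dd x)\mu(\dd y)}{|x-y|^de^{\rho\left(\log\frac1{|x-y|}\right)}}<\infty.
\end{equation}
Monotonicity and \eqref{test} give $\rho(u)=o(\sqrt u)$. The integrand in \eqref{energy} thus diverges on the diagonal, where it is set to $+\infty$, and $\mu$ has no atoms. By the Dvoretzky--Erd\H{o}s test \cite[Theorem 3.22]{MP}, condition \eqref{test} says that $\rho$ is a lower envelope for the $3$-Bessel process; we only use the integral form. It is shown in \cite{Lac2} that this assumption is nearly optimal, and that it covers the occupation measure of planar Brownian motion.

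The purpose of this note is to give a simpler proof of these convergence results, in their full generality. To our knowledge, the proof in \cite{Lac2} is the only earlier one under \eqref{test}--\eqref{energy}. Ours uses no result from the GMC literature. It does borrow ideas from that literature, and we list them in Section \ref{orga}.

\section{Model and results}

\subsection{The field and our assumption on $K$}

From now on $\gamma:=\sqrt{2d}$. As in \cite{Lac2}, we suppose that $K$ has an \textit{almost star-scale invariant part} (a notion originating in \cite{JSW}), which means that
\begin{equation}\label{star}
K(x,y)=K_0(x,y)+\int_0^\infty(1-\eta_1e^{-\eta_2r})\,\kappa(e^r(x-y))\,\dd r.
\end{equation}
Here $K_0$ is a H\"older continuous positive definite kernel, $\eta_1\in[0,1]$ and $\eta_2>0$. The function $\kappa$ is smooth, radial, nonnegative and positive definite, with $\kappa(0)=1$ and $\kappa(z)=0$ for $|z|\ge1$. The field $X$ is the centered Gaussian process $(\langle X,f\rangle)_{f\in C_c(\bbR^d)}$ with covariance $\int K(x,y)f(x)g(y)\dd x\dd y$.

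A \textit{mollifier} is a smooth probability density $\theta$ supported in the unit ball $B(0,1)$. We set $\theta_\gep:=\gep^{-d}\theta(\cdot/\gep)$, and let $X_\gep$ be the continuous version of $x\mapsto\langle X,\theta_\gep(x-\cdot)\rangle$. For a centered Gaussian variable $U$ we write
\[
\cE(U):=e^{\gamma U-d\,\bbE[U^2]},
\]
and we define $M_\gep(\dd x):=\cE(X_\gep(x))\mu(\dd x)$.

\subsection{Convergence of the mollified chaos}

We write $\cB_b$ for the class of bounded Borel sets, and $B_b$ for that of bounded Borel functions with bounded support. Weak convergence of locally finite measures refers to test functions in $C_c(\bbR^d)$. The following is the main theorem of \cite{Lac2}.

\begin{theorem}\label{main}
Assume \eqref{test}, \eqref{energy} and \eqref{star}. There is a locally finite random measure $M'$, which is the same for all mollifiers, such that for every $E\in\cB_b$
\begin{equation}
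\lim_{\gep\to0}\sqrt{\frac{\pi\log(1/\gep)}2}\,M_\gep(E)=M'(E)\quad\text{in probability},
\end{equation}
and such that $\sqrt{\pi\log(1/\gep)/2}\,M_\gep$ converges weakly in probability to $M'$. If $\mu(E)>0$, then $M'(E)>0$ almost surely and $\bbE[M'(E)]=\infty$. Almost surely, $M'$ has no atoms and has the same topological support as $\mu$.
\end{theorem}

\subsection{The martingale approximation}

With the change of variable $w=r-\frac{\eta_1}{\eta_2}(1-e^{-\eta_2r})$, the integral in \eqref{star} becomes $\int_0^\infty Q_w(x-y)\dd w$, where $Q_w(z):=\kappa(e^{r(w)}z)$. Since $w\le r(w)\le w+\eta_1/\eta_2$, we have
\begin{equation}\label{Q}
0\le Q_w\le1,\qquad 1-Q_w(z)\le Ce^w|z|,\qquad Q_w(z)=0\ \text{ if }|z|\ge e^{-w}.
\end{equation}
Let $(X_t(x))_{t\ge0,x\in\bbR^d}$ be the continuous centered Gaussian field with
\[
\bbE[X_s(x)X_t(y)]=K_0(x,y)+\int_0^{s\wedge t}Q_w(x-y)\dd w,
\]
and let $(\cF_t)$ be its natural filtration. Its increments in $t$ are independent, and $\bar X_t(x):=X_t(x)-X_0(x)$ is a standard Brownian motion for each $x$. We realize $X$ as the $L^2$ limit $\langle X,f\rangle=\lim_{t\to\infty}\int X_t(x)f(x)\dd x$. The index $\gep$ always refers to mollification, and Latin indices to time. The \textit{critical martingale} and the \textit{derivative martingale} are
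\[
M_t(\dd x):=\cE(X_t(x))\mu(\dd x),\qquad D_t(\dd x):=\big(\gamma\bbE[X_t(x)^2]-X_t(x)\big)M_t(\dd x).
\]
Our proof also yields the two companion results of \cite{Lac2}.

\begin{theorem}\label{mart}
Under the assumptions of Theorem \ref{main}, for every $f\in B_b$ we have $D_t(f)\to M'(f)$ almost surely and $\sqrt{\pi t/2}\,M_t(f)\to M'(f)$ in probability as $t\to\infty$. The corresponding weak convergences hold almost surely and in probability, respectively.
\end{theorem}

\begin{rem}
Working with this particular realization of $X$ is no restriction. The joint law of the mollified fields, for all $\gep$ and $\theta$, is determined by $K$, and the limit $M'$ is almost surely a measurable function of these fields. Hence Theorem \ref{main} carries over to any other realization.
\end{rem}

\subsection{Organization of the paper}\label{orga}

\subsubsection*{Outline of the proof}
As usual, we first discard the points $x$ at which $\bar X_u(x)$ reaches the barrier $\gamma u+q$. For large $q$, with high probability there is no such point. Let $t=\log(1/\gep)$. We compare the truncated chaos at scale $\gep$ with its conditional expectation given $\cF_s$, which is close to the truncated derivative martingale at time $s$. To control the fluctuations, we also require that $\bar X_u(x)\le\gamma u-\rho(2u)-u^{1/4}$ for $u\in[s/2,t]$. This has a small cost in $L^1$ because of \eqref{test}.

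The simplification comes from letting $s$ be \textit{a power of $t$}, whereas in \cite{Lac1,Lac2} one sends $t$ to infinity with $s$ fixed. This choice has three effects.
\begin{itemize}
\item The second moment estimate can be crude. The term $u^{1/4}$ in the second barrier gains a factor $e^{-cs^{1/4}}$, which beats any power of $t$. It is therefore enough to use the barrier at one point and at one time.
\item The conditional expectation can be estimated crudely as well. The mollification moves the barrier by $O(1)$, which is negligible since at time $s$ the relevant trajectories lie at distance of order $\sqrt s$ from it.
\item The resulting bound is explicit and holds for a whole range of $s$. Using two values of $s$ with the same $t$ shows that the truncated derivative martingale is Cauchy in $L^1$, so its uniform integrability needs no separate proof.
\end{itemize}
As a result, several ingredients of \cite{Lac2} are no longer needed: the Bessel process and its comparison with conditioned Brownian motion, the two-point ballot estimate, the two-parameter family of supermartingales and their limits, and the separate treatment of $D_t$, $M_t$ and $M_\gep$.

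\subsubsection*{Relation to earlier work}
The first barrier was used for GMC in \cite{DRSVa} and comes from branching processes, see \cite{BK}. Conditioning on $\cF_s$ and using the finite range of dependence is the method of \cite{Lac1}, and the idea of a second barrier shaped by $\rho$ is that of \cite{Lac2}. Our two-point bound is the subcritical computation of \cite{Ber}. An intermediate time growing with $t$, after which trajectories are kept away from the barrier, appears in the work of A\"id\'ekon and Shi \cite{AS} on branching random walks, whose method was adapted to GMC in \cite{DRSVb,Pow}. Concentration around a conditional expectation is also central in \cite{BM,MaPa}. Our contribution is to combine these ideas into the single estimate of Proposition \ref{key}, and to observe that all the conclusions follow from it.

\subsubsection*{Content of the sections}
Section \ref{prelim} collects some preliminary facts, three of which are proved in Appendix \ref{app}. In Section \ref{conv} we state the main estimate and deduce the theorems. The estimate is proved in Section \ref{proofkey}. Section \ref{ext} deals with a pointwise version of \eqref{energy}.

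\section{Technical preliminaries}\label{prelim}

We fix an arbitrary closed ball $\Lambda\subset\bbR^d$, and $q$ denotes a positive integer. Unless stated otherwise, constants $C$ may depend on $d,K,\theta,\mu,\rho,\Lambda$ and $q$, but not on times or on points of $\Lambda$.

\subsection{Gaussian and Brownian facts}

Let $(U,\Gamma)$ be centered and jointly Gaussian, where $U$ is a variable and $\Gamma$ is a process. \textit{Tilting by $U$} means replacing $\bbP$ by $\cE(U)\cdot\bbP$. By the Cameron--Martin formula, this adds $\gamma\bbE[U\Gamma]$ to the mean of $\Gamma$, which remains Gaussian with the same covariance. For centered jointly Gaussian variables $U,V$ we have
\begin{gather}
\cE(U)\cE(V)=e^{2d\,\bbE[UV]}\cE(U+V),\label{prod}\\
\bbE|\cE(U)-\cE(V)|=\bbE|\cE(U-V)-1|\le\big(e^{2d\,\bbE[(U-V)^2]}-1\big)^{1/2}.\label{tv}
\end{gather}
The second line is obtained by tilting by $V$ and then using the Cauchy--Schwarz inequality.

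Let $B$ be a standard Brownian motion with law $\bP$. By the reflection principle,
\begin{equation}\label{min}
\bP\Big[\min_{[0,t]}B>-a\Big]=\sqrt{\frac2{\pi t}}\int_0^{a_+}e^{-\frac{z^2}{2t}}\dd z .
\end{equation}
In particular the minimum has a density bounded by $t^{-1/2}$, so that for every interval $I$
\begin{equation}\label{dens}
\bP\Big[\min_{[0,t]}B\in I\Big]\le\frac{|I|}{\sqrt t}.
\end{equation}

\subsection{Covariance estimates}

We treat both approximations at once. For $t\ge1$, let
\[
Y_t:=X_\gep\ \text{ with }\gep=e^{-t},\qquad\text{or}\qquad Y_t:=X_t .
\]
Everything below holds for either choice. For $s\le t$ we set $Y_{s,t}:=\bbE[Y_t\,|\,\cF_s]$, which equals $\theta_\gep*X_s$ in the first case and $X_s$ in the second. Let $\alpha\in(0,1]$ be a H\"older exponent for $K_0$.

\begin{lemma}\label{cov}
Let $x,y\in\Lambda$ and $s\le t$.
\begin{itemize}
\item[(i)] If $|x-y|\le1$ and $v:=t\wedge\log\frac1{|x-y|}$, then
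\[
\bbE[Y_t(x)Y_t(y)]\le v+C\qquad\text{and}\qquad\sup_{u\in[0,v]}\big|\bbE[\bar X_u(x)Y_t(y)]-u\big|\le C.
\]
\item[(ii)] We have $\bbE[(Y_{s,t}(x)-X_s(x))^2]\le Ce^{s-\alpha t}$.
\item[(iii)] Set $\Gamma(x):=\big(Y_t(x)-Y_{s,t}(x),(X_u(x)-X_s(x))_{u\ge s}\big)$. Then $\Gamma(x)$ is independent of $\cF_s$. If $|x-y|\ge3e^{-s}$, then $\Gamma(x)$, $\Gamma(y)$ and $\cF_s$ are mutually independent.
\end{itemize}
\end{lemma}

We describe trajectories by their distance to the critical line,
\[
R_u(x):=\gamma u-\bar X_u(x).
\]
After tilting by $X_t(x)$ or by $\bar X_t(x)$, the process $(R_u(x))_{u\le t}$ is a standard Brownian motion. After tilting by $Y_t(x)$, it has the law of $(B_u+h(u))_{u\le t}$, where by item (i) with $y=x$
\begin{equation}\label{drift}
h(u):=\gamma\big(u-\bbE[\bar X_u(x)Y_t(x)]\big)\quad\text{satisfies}\quad\sup_{u\le t}|h(u)|\le C_0
\end{equation}
for some constant $C_0$.

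\subsection{Truncation}

We introduce the events
\[
A^{(q)}_t(x):=\Big\{\min_{u\le t}R_u(x)>-q\Big\},\qquad\cA_q:=\{\forall x\in\Lambda,\ \forall u\ge0,\ R_u(x)>-q\}.
\]
The measure we want to study is $N_t(\dd x):=\sqrt{\pi t/2}\,\cE(Y_t(x))\mu(\dd x)$. We let $N^{(q)}_t$ and $D^{(q)}_t$ be the measures whose respective densities with respect to $\mu$ are
\begin{equation}\label{trunc}
\begin{split}
W^{(q)}_t(x)&:=\sqrt{\pi t/2}\ \cE(Y_t(x))\ind_{A^{(q)}_t(x)},\\
Z^{(q)}_t(x)&:=(q+R_t(x))\,\cE(X_t(x))\ind_{A^{(q)}_t(x)}.
\end{split}
\end{equation}
The next two lemmas are standard, and neither involves \eqref{energy}.

\begin{lemma}\label{barrier}
We have $\lim_{q\to\infty}\bbP[\cA_q]=1$.
\end{lemma}

\begin{lemma}\label{limit}
We have $\bbE[D^{(q)}_t(E)]=q\mu(E)$ for all $t\ge 0$ and $E\in\cB_b$. Almost surely, $D^{(q)}_t$ converges weakly to a locally finite measure $D^{(q)}_\infty$. For each $f\in B_b$, almost surely $D^{(q)}_t(f)\to D^{(q)}_\infty(f)$.
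\end{lemma}

\section{Convergence of the three approximations}\label{conv}

\subsection{The main statement}

For a random signed measure $\nu$ on $\Lambda$, we define the seminorm
\[
\|\nu\|:=\sup\ \bbE\Big[\max_i|\nu(E_i)|\Big],
\]
where the supremum is over deterministic finite families $(E_i)$ of disjoint Borel subsets of $\Lambda$. It dominates $\bbE|\nu(E)|$ for every Borel set $E\subset\Lambda$; the maximum is only there to detect atoms. We also set
\[
\varphi(u):=\rho(2u)+u^{1/4}.
\]
This function is increasing and satisfies \eqref{test}.

\begin{proposition}\label{key}
For all $s\ge4$ and $t\in[s^2,s^4]$,
\begin{equation}\label{keyeq}
\big\|N^{(q)}_t-D^{(q)}_s\big\|\le C\int_{s/2}^{2t}\varphi(u)u^{-3/2}\dd u.
\end{equation}
\end{proposition}

\begin{cor}\label{lone}
We have
\begin{equation}\label{loneeq}
\lim_{t\to\infty}\big\|D^{(q)}_t-D^{(q)}_\infty\big\|=\lim_{t\to\infty}\big\|N^{(q)}_t-D^{(q)}_\infty\big\|=0.
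\end{equation}
\end{cor}

\begin{proof}
The value $t=s^4$ is allowed in Proposition \ref{key} both for $s$ and for $s^2$. Hence
\[
\big\|D^{(q)}_s-D^{(q)}_{s^2}\big\|\le C\int_{s/2}^{2s^4}\varphi(u)u^{-3/2}\dd u.
\]
We sum this bound along the sequence $s_k:=s^{2^k}$, $k\ge0$. No point belongs to more than three of the intervals $[s_k/2,2s_k^4]$, so Lemma \ref{limit} and Fatou's lemma give
\[
\big\|D^{(q)}_s-D^{(q)}_\infty\big\|\le C\int_{s/2}^\infty\varphi(u)u^{-3/2}\dd u.
\]
By \eqref{keyeq}, a bound of the same form holds for $\|N^{(q)}_{s^2}-D^{(q)}_\infty\|$. The integral tends to zero as $s\to\infty$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{mart}}\label{deduce}

The measures $D^{(q)}_t$ increase with $q$, and hence so do their limits. We define the measure
\[
M':=\lim_{q\to\infty}D^{(q)}_\infty .
\]
This definition involves neither $\theta$ nor $\Lambda$.

\subsubsection*{Convergence of $M_\gep$ and $M_t$}
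On $\cA_q$, the measures $N_t$ and $N^{(p)}_t$ agree on $\Lambda$ for all $p\ge q$. By \eqref{loneeq}, it follows that $D^{(p)}_\infty(\Lambda)=D^{(q)}_\infty(\Lambda)$ almost surely on $\cA_q$. Two ordered finite measures with the same mass are equal, so
\begin{equation}\label{agree}
N_t=N^{(q)}_t\quad\text{and}\quad M'=D^{(q)}_\infty\quad\text{on $\Lambda$, almost surely on $\cA_q$}.
\end{equation}
Together with Lemma \ref{barrier} and \eqref{loneeq}, this shows that $M'(\Lambda)<\infty$ almost surely, and that $N_t(E)\to M'(E)$ in probability for every Borel set $E\subset\Lambda$. A bounded Borel function $f$ supported in $\Lambda$ is a uniform limit of simple functions supported in $\Lambda$. As $N_t(\Lambda)$ converges, we obtain that $N_t(f)\to M'(f)$ in probability. Since $\Lambda$ is arbitrary and the weak topology is generated by countably many test functions, $N_t\to M'$ weakly in probability. The two choices of $Y_t$ give the claims about $M_\gep$ and $M_t$.

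\subsubsection*{Convergence of $D_t$}
The continuous nonnegative martingale $M_t(\Lambda)$ converges almost surely. Its limit is $0$, because $\sqrt t\,M_t(\Lambda)$ converges in probability. On $\cA_q$, the total variation of $D_t-D^{(q)}_t$ on $\Lambda$ is at most
\[
\sup_{x\in\Lambda}|\gamma K_0(x,x)-X_0(x)-q|\ M_t(\Lambda),
\]
which tends to zero. The claims about $D_t$ now follow from \eqref{agree} and Lemmas \ref{barrier} and \ref{limit}.

\subsubsection*{Positivity and support}
Let $E\subset\Lambda$ satisfy $\mu(E)>0$. By \eqref{loneeq} we have $\bbE[M'(E)]\ge\bbE[D^{(q)}_\infty(E)]=q\mu(E)$ for every $q$, so $\bbE[M'(E)]=\infty$. Choose $t_n\to\infty$ such that $\sqrt{\pi t_n/2}\,M_{t_n}(E)\to M'(E)$ almost surely. For each $s$, the continuous function $\cE(X_s(\cdot))$ is bounded away from $0$ and $\infty$ on $\Lambda$. Thus, up to a null set,
\[
\{M'(E)>0\}=\Big\{\limsup_{n\to\infty}\sqrt{t_n}\int_E\cE\big(X_{t_n}(x)-X_s(x)\big)\mu(\dd x)>0\Big\}.
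\]
This event is independent of $\cF_s$ for every $s$, so its probability is $0$ or $1$. Since $\bbE[M'(E)]>0$, it is $1$. Applying this to the balls with rational center and radius, we see that the support of $M'$ almost surely contains that of $\mu$. Conversely, if $\mu(E)=0$ then $M'(E)=\lim N_t(E)=0$ almost surely, which gives the other inclusion.

\subsubsection*{Absence of atoms}
For every finite Borel partition $(E_i)$ of $\Lambda$ and every $s$,
\[
\bbE\Big[\sup_{x\in\Lambda}D^{(q)}_\infty(\{x\})\Big]\le\bbE\Big[\max_iD^{(q)}_s(E_i)\Big]+\big\|D^{(q)}_\infty-D^{(q)}_s\big\|.
\]
The measure $D^{(q)}_s$ has a density with respect to $\mu$, so it has no atoms. By dominated convergence, the first term on the right tends to zero with the mesh of the partition. Letting then $s\to\infty$, we find that $D^{(q)}_\infty$ has no atoms in $\Lambda$. By \eqref{agree} and Lemma \ref{barrier}, neither does $M'$. \qed

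\section{Proof of the main estimate}\label{proofkey}

In this section $s\ge4$ and $t\in[s^2,s^4]$, and we drop the superscript $(q)$. The second truncation is
\[
\hat W_t(x):=W_t(x)\ind_{\{\forall u\in[s/2,t],\ R_u(x)\ge\varphi(u)\}}.
\]
We estimate in turn the conditional expectation of $W_t$, the cost of replacing $W_t$ by $\hat W_t$, and the correlations of $\hat W_t$.

\subsection{The conditional expectation}

\begin{lemma}\label{cond}
For $x\in\Lambda$ we have $\bbE\big|\bbE[W_t(x)\,|\,\cF_s]-Z_s(x)\big|\le Cs^{-1/2}$.
\end{lemma}

\begin{proof}
We omit $x$ from the notation. Write $\cE(Y_t)=\cE(Y_{s,t})\cE(Y_t-Y_{s,t})$ and tilt by $Y_t-Y_{s,t}$, which is independent of $\cF_s$. This gives
\[
\bbE[W_t\,|\,\cF_s]=\cE(Y_{s,t})\ind_{A_s}\,g(q+R_s),
\]
where, with $h$ as in \eqref{drift},
\[
g(a):=\sqrt{\pi t/2}\ \bP\big[\forall u\le t-s,\ B_u+h(s+u)-h(s)>-a\big].
\]
Since $|h|\le C_0$ and $s\le t/2$, formula \eqref{min} yields, for $a\ge0$,
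\[
\int_0^{(a-2C_0)_+}\Big(1-\frac{z^2}t\Big)\dd z\le g(a)\le\Big(1+\frac st\Big)(a+2C_0).
\]
As $as/t\le a/\sqrt t\le1+a^3/t$, we obtain $|g(a)-a|\le C(1+a^3/t)$. Tilting by $X_s$ and using \eqref{dens} and $t\ge s^2$, we get
\[
\bbE\big|\cE(X_s)\ind_{A_s}g(q+R_s)-Z_s\big|\le C\,\bP\Big[\min_{[0,s]}B>-q\Big]+\frac Ct\,\bE\big[|q+B_s|^3\big]\le Cs^{-1/2}.
\]
It remains to replace $\cE(X_s)$ by $\cE(Y_{s,t})$. By Lemma \ref{cov}(ii) and $s\le\sqrt t$, the variance of $Y_{s,t}-X_s$ is at most $Ce^{-\alpha t/2}$. Since $g\le\sqrt{\pi t/2}$, inequality \eqref{tv} shows that the replacement costs at most $C\sqrt t\,e^{-\alpha t/4}\le Cs^{-1/2}$ in $L^1$.
\end{proof}

\subsection{The cost of the second truncation}

\begin{lemma}\label{cost}
For $x\in\Lambda$ we have $\bbE[W_t(x)-\hat W_t(x)]\le C\int_{s/2}^{2t}\varphi(u)u^{-3/2}\dd u$.
\end{lemma}

\begin{proof}
Set $b:=q+C_0$. Tilting by $Y_t(x)$ and using \eqref{drift}, we bound the expectation by
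\begin{equation}\label{bad}
\sqrt{\pi t/2}\ \bP\Big[\min_{[0,t]}B>-b\ ;\ \exists u\in[s/2,t],\ B_u<\varphi(u)+b\Big].
\end{equation}
Cover $[s/2,t]$ by the intervals $[a,2a]$, where $a$ runs over those of the numbers $t/2,t/4,\dots$ which exceed $s/4$. If the event in \eqref{bad} occurs with $u\in[a,2a]$, then
\[
\min_{[0,a]}B\in(-b,0]\qquad\text{and}\qquad\min_{[a,t]}B\in(-b,\varphi(2a)+b).
\]
By the Markov property at time $a$ and two applications of \eqref{dens}, this has probability at most
\[
\frac b{\sqrt a}\cdot\frac{\varphi(2a)+2b}{\sqrt{t-a}}\le\frac C{\sqrt t}\,\frac{\varphi(2a)}{\sqrt a}\le\frac{4C}{\sqrt t}\int_{2a}^{4a}\varphi(u)u^{-3/2}\dd u.
\]
Here we used $a\le t/2$, $\varphi(2a)\ge1$ and the monotonicity of $\varphi$. The intervals $(2a,4a)$ are disjoint and contained in $[s/2,2t]$, so summing over $a$ proves the lemma.
\end{proof}

\subsection{The two-point bound}

\begin{lemma}\label{two}
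If $x,y\in\Lambda$ are distinct and $\ell:=\log\frac1{|x-y|}\ge s/2$, then
\[
\bbE\big[\hat W_t(x)\hat W_t(y)\big]\le Cs^{-1}e^{d\ell-\rho(\ell)}.
\]
\end{lemma}

\begin{proof}
Let $v:=t\wedge\ell\in[s/2,t]$. Of all the constraints, we keep only $R_v(x)\ge\varphi(v)$. Let $\tilde\bbP$ denote the law tilted by $Y_t(x)+Y_t(y)$. By \eqref{prod} and Lemma \ref{cov}(i),
\[
\bbE\big[\hat W_t(x)\hat W_t(y)\big]\le Ct\,e^{2dv}\,\tilde\bbP[R_v(x)\ge\varphi(v)].
\]
By Lemma \ref{cov}(i) again, under $\tilde\bbP$ the variable $R_v(x)$ is Gaussian with variance $v$ and mean at most $-\gamma v+C$. Hence
\[
\tilde\bbP[R_v(x)\ge\varphi(v)]\le e^{-\gamma\varphi(v)}\,\tilde\bbE\big[e^{\gamma R_v(x)}\big]\le Ce^{-dv-\gamma\varphi(v)}.
\]
Since $\gamma\ge1$, we arrive at
\[
\bbE\big[\hat W_t(x)\hat W_t(y)\big]\le C\,te^{-v^{1/4}}\,e^{dv-\rho(2v)}.
\]
We have $te^{-v^{1/4}}\le s^4e^{-(s/2)^{1/4}}\le C/s$, so it remains to check that $dv-\rho(2v)\le d\ell-\rho(\ell)+C$. If $\ell\le2v$, this follows from the monotonicity of $\rho$. If $\ell>2v$, then $dv\le d\ell/2\le d\ell-\rho(\ell)+C$, because $\rho(\ell)=o(\ell)$.
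\end{proof}

\subsection{Proof of Proposition \ref{key}}

Set $\xi(x):=\hat W_t(x)-\bbE[\hat W_t(x)\,|\,\cF_s]$. The density of $N_t-D_s$ with respect to $\mu$ (recall that the superscript $(q)$ is omitted) is
\[
W_t-Z_s=\xi+(W_t-\hat W_t)-\bbE[W_t-\hat W_t\,|\,\cF_s]+\big(\bbE[W_t\,|\,\cF_s]-Z_s\big).
\]
For any random density $\zeta$ we have $\|\zeta\mu\|\le\int_\Lambda\bbE|\zeta(x)|\mu(\dd x)$. Therefore Lemmas \ref{cond} and \ref{cost} give
\begin{equation}\label{almost}
\|(W_t-Z_s)\mu\|\le\|\xi\mu\|+C\int_{s/2}^{2t}\varphi(u)u^{-3/2}\dd u+Cs^{-1/2}.
\end{equation}
If $|x-y|>e^{-s/2}$, then $|x-y|\ge3e^{-s}$. By Lemma \ref{cov}(iii), $\hat W_t(x)$ and $\hat W_t(y)$ are then conditionally independent given $\cF_s$, so that $\bbE[\xi(x)\xi(y)]=0$. For the other pairs we use the bound $\bbE[\xi(x)\xi(y)]\le\bbE[\hat W_t(x)\hat W_t(y)]$, which holds because $\hat W_t\ge0$. For disjoint Borel sets $E_i\subset\Lambda$, we obtain
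\begin{align*}
\bbE\Big[\max_i\Big|\int_{E_i}\xi\,\dd\mu\Big|\Big]^2&\le\sum_i\int_{E_i^2}\bbE[\xi(x)\xi(y)]\,\mu(\dd x)\mu(\dd y)\\
&\le\int_{\Lambda^2}\ind_{\{|x-y|\le e^{-s/2}\}}\bbE\big[\hat W_t(x)\hat W_t(y)\big]\mu(\dd x)\mu(\dd y)\le\frac Cs.
\end{align*}
The last inequality follows from Lemma \ref{two} and \eqref{energy}, the diagonal being $\mu^{\otimes2}$-negligible. Thus $\|\xi\mu\|\le Cs^{-1/2}$. Since $\varphi(u)\ge u^{1/4}$, the integral in \eqref{almost} is at least a constant times $s^{-1/4}$, and it absorbs the other two terms. \qed

\section{Extension to a pointwise assumption on $\mu$}\label{ext}

As observed in \cite{Lac2}, assumption \eqref{energy} can be weakened to
\[
U(x):=\int_{B(x,1)}\frac{\mu(\dd y)}{|x-y|^de^{\rho\left(\log\frac1{|x-y|}\right)}}<\infty\quad\text{for $\mu$-almost every $x$}.
\]
The approximation argument used there fits our proof too. The restriction of $\mu$ to $S_n:=\{U\le n\}$ satisfies \eqref{energy}, so \eqref{loneeq} holds when all the measures are restricted to $S_n$. By \eqref{drift} and \eqref{dens} we have $\bbE[W^{(q)}_t(x)]\le C$. Combined with Lemma \ref{limit} and Fatou's lemma, this shows that each of $N^{(q)}_t$, $D^{(q)}_t$ and $D^{(q)}_\infty$ gives $\Lambda\setminus S_n$ an expected mass at most $C\mu(\Lambda\setminus S_n)$, with $C$ independent of $n$ and $t$. Letting $n\to\infty$, we obtain \eqref{loneeq} for $\mu$. Section \ref{deduce} uses \eqref{energy} only through \eqref{loneeq} and the fact that $\mu$ has no atoms, so both theorems remain valid.

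\appendix

\section{Proof of the preliminary lemmas}\label{app}

\subsection{Proof of Lemma \ref{cov}}

We write the proof for $Y_t=X_\gep$. For $Y_t=X_t$, replace $\theta_\gep$ by the Dirac mass at $0$ and stop the integrals over $w$ at $t$.

For (i), note that $|x-y|+\gep\le2e^{-v}$. Thus by \eqref{Q}, for $u\le v$,
\[
0\le u-\bbE[\bar X_u(x)Y_t(y)]=\int_0^u\!\!\int\big(1-Q_w(x-y+z)\big)\theta_\gep(z)\dd z\,\dd w\le C\int_0^ue^{w-v}\dd w\le C.
\]
Next, we have $\bbE[Y_t(x)Y_t(y)]\le C+\int_0^\infty J(w)\dd w$, where
\[
J(w):=\iint Q_w(x-y-z+z')\theta_\gep(z)\theta_\gep(z')\dd z\dd z'\le1.
\]
For $w\ge t$ we also have $J(w)\le\|\theta_\gep\|_{L^\infty}\|Q_w\|_{L^1}\le Ce^{d(t-w)}$. Hence $\int J\le t+C$, which is enough when $|x-y|\le4\gep$. When $|x-y|>4\gep$, the argument of $Q_w$ has norm at least $|x-y|/2=e^{-v}/2$, so $J(w)=0$ for $w\ge v+\log2$.

For (ii), Jensen's inequality bounds the variance by
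\[
\sup_{|z|\le\gep}\bbE\big[(X_s(x-z)-X_s(x))^2\big]\le C\gep^\alpha+2\sup_{|z|\le\gep}\int_0^s(1-Q_w(z))\dd w\le C(\gep^\alpha+e^s\gep).
\]

For (iii), the field $\Gamma$ is a function of the increments after time $s$, so it is independent of $\cF_s$. The covariances between $\Gamma(x)$ and $\Gamma(y)$ are integrals of terms $Q_w(z)$ with $w\ge s$ and $|z|\ge|x-y|-2\gep\ge e^{-s}$, and these terms vanish by \eqref{Q}. \qed

\subsection{Proof of Lemma \ref{barrier}}

We use the classical decomposition according to the first passage time; a sharper statement is proved in \cite[Proposition 2.4]{Lac1}. In this proof, constants do not depend on $q$.

We need two textbook facts. First, by the reflection principle, the density of $q+B_n$ on the event $\{\min_{[0,n]}B>-q\}$ is
\[
(2\pi n)^{-1/2}e^{-\frac{(z-q)^2}{2n}}\big(1-e^{-2qz/n}\big)\le qzn^{-3/2},\qquad z>0.
\]
Hence for every integer $n\ge0$ (the case $n=0$ being trivial)
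\begin{equation}\label{killed}
\bE\Big[e^{-(q+B_n)}\ind_{\{\min_{[0,n]}B>-q\}}\Big]\le q\,(n\vee1)^{-3/2}.
\end{equation}
Second, let $G$ be a continuous centered Gaussian field on $[0,1]\times B(0,1)$, with $G(0)=0$ and $\bbE[(G(a)-G(a'))^2]\le L|a-a'|$. Then $\bbE[e^{\lambda\sup G}]\le C(\lambda,L,d)$ for every $\lambda>0$. This follows from Dudley's entropy bound and the Borell--TIS inequality \cite[Theorems 1.3.3 and 2.1.1]{AT}.

For each $n\ge0$, cover $\Lambda$ by at most $Ce^{dn}$ balls $B(x,e^{-n})$. For each center $x$, set
\[
H:=\sup\big\{\bar X_u(y)-\bar X_n(x)\ :\ u\in[n,n+1],\ y\in B(x,e^{-n})\big\}.
\]
Suppose that $\cA_q$ fails, and let $\tau>0$ be the first time at which $R_\tau(y)=-q$ for some $y\in\Lambda$. Choose $n$ and a center $x$ such that $\tau\in(n,n+1]$ and $y\in B(x,e^{-n})$. Then $q+R_n(x)=R_n(x)-R_\tau(y)\le H$, so that the event
\[
F_{n,x}:=A^{(q)}_n(x)\cap\{q+R_n(x)\le H\}
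\]
occurs.

Let $\tilde\bbP$ be the law tilted by $\bar X_n(x)$, whose density is $e^{dn-\gamma R_n(x)}$. The tilt shifts each variable $\bar X_u(y)-\bar X_n(x)$, $u\ge n$, by $\gamma\int_0^n(Q_w(x-y)-1)\dd w\le0$. Moreover, by \eqref{Q}, for $u,u'\in[n,n+1]$,
\[
\bbE\big[(\bar X_u(y)-\bar X_{u'}(y'))^2\big]\le|u-u'|+Ce^n|y-y'|.
\]
After rescaling space by $e^n$, the second fact gives $\tilde\bbE[e^{4(\gamma+1)H}]\le\bbE[e^{4(\gamma+1)H}]\le C$. Using H\"older's inequality with exponents $4$ and $4/3$, and then \eqref{killed}, we obtain
\begin{align*}
\bbP[F_{n,x}]&=e^{-dn-\gamma q}\,\tilde\bbE\big[e^{\gamma(q+R_n(x))}\ind_{F_{n,x}}\big]\\
&\le e^{-dn-\gamma q}\,\tilde\bbE\big[e^{(\gamma+1)H}e^{-(q+R_n(x))}\ind_{A^{(q)}_n(x)}\big]\\
&\le Ce^{-dn-\gamma q}\,\tilde\bbE\big[e^{-(q+R_n(x))}\ind_{A^{(q)}_n(x)}\big]^{3/4}\le Cq\,e^{-dn-\gamma q}(n\vee1)^{-9/8}.
\end{align*}
Summing over $x$ and $n$ yields $1-\bbP[\cA_q]\le Cqe^{-\gamma q}$. \qed

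\subsection{Proof of Lemma \ref{limit}}

By optional stopping, $\bE[(a+B_u)\ind_{\{\min_{[0,u]}B>-a\}}]=a$ for all $a>0$ and $u\ge0$. Tilting by $X_t(x)-X_s(x)$, we deduce that $\bbE[Z^{(q)}_t(x)\,|\,\cF_s]=Z^{(q)}_s(x)$ for $s\le t$. This martingale has mean $q$. It is continuous, because $q+R_t(x)$ vanishes when the indicator drops to zero, and it is locally bounded in $(t,x)$.

Thus for $f\in B_b$, the process $D^{(q)}_t(f)$ is a difference of two continuous nonnegative martingales. It converges almost surely to a limit $L(f)$, and $\bbE|L(f)|\le q\mu(|f|)$ by Fatou's lemma. The rest of the argument is the usual one for measure-valued martingales \cite{Kah87}. Using a countable dense family of test functions and the Riesz representation theorem, we find that $D^{(q)}_t$ almost surely converges weakly to a locally finite measure $D^{(q)}_\infty$. We have $D^{(q)}_\infty(g)=L(g)$ for $g\in C_c(\bbR^d)$, so the measure $\bbE[D^{(q)}_\infty(\cdot)]$ is dominated by $q\mu$. Consequently, for $f\in B_b$ and $g\in C_c(\bbR^d)$,
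\[
\bbE\big|L(f)-D^{(q)}_\infty(f)\big|=\bbE\big|L(f-g)-D^{(q)}_\infty(f-g)\big|\le2q\,\mu(|f-g|).
\]
Since $C_c(\bbR^d)$ is dense in $L^1(\mu)$, the left-hand side is zero. \qed

\begin{thebibliography}{99}

\bibitem{AT} R.~J. Adler and J.~E. Taylor, \textit{Random Fields and Geometry}, Springer, 2007.

\bibitem{AS} E. A\"id\'ekon and Z. Shi, The Seneta--Heyde scaling for the branching random walk, \textit{Ann. Probab.} 42 (2014), 959--993.

\bibitem{Ber} N. Berestycki, An elementary approach to Gaussian multiplicative chaos, \textit{Electron. Commun. Probab.} 22 (2017), no. 27.

\bibitem{BK} J.~D. Biggins and A.~E. Kyprianou, Measure change in multitype branching, \textit{Adv. in Appl. Probab.} 36 (2004), 544--581.

\bibitem{BM} P. Boutaud and P. Maillard, A revisited proof of the Seneta--Heyde norming for branching random walks under optimal assumptions, arXiv:1902.05330.

\bibitem{DRSVa} B. Duplantier, R. Rhodes, S. Sheffield and V. Vargas, Critical Gaussian multiplicative chaos: convergence of the derivative martingale, \textit{Ann. Probab.} 42 (2014), 1769--1808.

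\bibitem{DRSVb} B. Duplantier, R. Rhodes, S. Sheffield and V. Vargas, Renormalization of critical Gaussian multiplicative chaos and KPZ relation, \textit{Comm. Math. Phys.} 330 (2014), 283--330.

\bibitem{JS} J. Junnila and E. Saksman, Uniqueness of critical Gaussian chaos, \textit{Electron. J. Probab.} 22 (2017).

\bibitem{JSW} J. Junnila, E. Saksman and C. Webb, Decompositions of log-correlated fields with applications, \textit{Ann. Appl. Probab.} 29 (2019), 3786--3820.

\bibitem{Kah85} J.-P. Kahane, Sur le chaos multiplicatif, \textit{Ann. Sci. Math. Qu\'ebec} 9 (1985), 105--150.

\bibitem{Kah87} J.-P. Kahane, Positive martingales and random measures, \textit{Chinese Ann. Math. Ser. B} 8 (1987), 1--12.

\bibitem{Lac1} H. Lacoin, Critical Gaussian Multiplicative Chaos revisited, arXiv:2209.06683.

\bibitem{Lac2} H. Lacoin, Critical Gaussian Multiplicative Chaos for singular measures, arXiv:2304.05781.

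\bibitem{MaPa} P. Maillard and M. Pain, 1-stable fluctuations in branching Brownian motion at critical temperature II: general functionals, arXiv:2103.10412.

\bibitem{MP} P. M\"orters and Y. Peres, \textit{Brownian Motion}, Cambridge University Press, 2010.

\bibitem{Pow} E. Powell, Critical Gaussian chaos: convergence and uniqueness in the derivative normalisation, \textit{Electron. J. Probab.} 23 (2018), no. 31.

\bibitem{PowRev} E. Powell, Critical Gaussian multiplicative chaos: a review, \textit{Markov Process. Related Fields} 27 (2021), 557--606.

\end{thebibliography}

\end{document}
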